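\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[Minimal orbits in $\C H^n$ and the maximum principle]{Minimal orbits in complex hyperbolic spaces\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by the maximum principle, of Cidre-D\'iaz and Dom\'inguez-V\'azquez's classification of minimal homogeneous submanifolds of complex hyperbolic spaces.
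\end{abstract}

\maketitle

\section{Introduction}

By a homogeneous submanifold of a Riemannian manifold we mean an orbit of a connected Lie group of isometries, which need not be closed. Such an orbit is minimal when its second fundamental form is trace-free.

Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CD} recently determined all minimal homogeneous submanifolds of the complex hyperbolic space $\C H^n$. This note gives a simpler proof of their classification. The three theorems in this introduction are theirs, and the first one summarizes the answer geometrically.

\begin{theorem}\label{th:short}
Among the homogeneous submanifolds of $\C H^n$, the minimal ones are exactly the totally geodesic submanifolds and the minimal leaves of isoparametric families of hypersurfaces.
\end{theorem}

Here the leaves of an isoparametric family are its parallel hypersurfaces, each of constant mean curvature, together with its focal submanifolds. The list of such families in $\C H^n$ can be found in~\cite{DDS:adv}.

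Spheres and other compact homogeneous spaces contain many minimal orbits, as has been known since the work of Hsiang~\cite{Hsiang}, Takahashi~\cite{Takahashi}, and Hsiang and Lawson~\cite{HL}. By contrast, a minimal orbit must be totally geodesic in Euclidean space (Di Scala~\cite{DiScala}) and in real hyperbolic space (Di Scala and Olmos~\cite{DO}). This is no longer so in $\C H^n$. There, Alekseevsky and Di Scala~\cite{ADS} obtained partial results for subgroups of the solvable Iwasawa group, and the general case was settled in~\cite{CD}.

To state the classification, let $G=\mathrm{SU}(1,n)$, let $K$ be the stabilizer of a point $o\in\C H^n$, and fix an Iwasawa decomposition $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$. The nilpotent part is a sum of two root spaces, $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$, with $\g{g}_\alpha\cong\C^{n-1}$ and $\g{g}_{2\alpha}\cong\R$. A real subspace $\g{m}\subset\g{g}_\alpha$ is totally real if $J\g{m}\perp\g{m}$, where $J$ is the complex structure.

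\begin{theorem}\label{th:main}
Up to congruence, the minimal homogeneous submanifolds of $\C H^n$ of positive dimension are exactly the orbits through $o$ of the connected subgroups of $G$ with Lie algebra
\begin{enumerate}[\rm(a)]
\item $\g{a}\oplus\g{m}$, for a totally real subspace $\g{m}\subset\g{g}_\alpha$, or
\item $\g{a}\oplus\g{m}\oplus\g{g}_{2\alpha}$, for an arbitrary real subspace $\g{m}\subset\g{g}_\alpha$.
\end{enumerate}
\end{theorem}

We call these the \emph{model orbits} of types (a) and (b). The proof in~\cite{CD}, the only earlier one that we know of, first uses results of~\cite{ADS} to pass to a subgroup of a parabolic group. It then computes the mean curvature of an arbitrary orbit of such a subgroup. Its hard part is a case analysis that controls the $\g{k}$-components of a set of generators.

We do not compute the mean curvature of the unknown orbit $S$, and we use no result of~\cite{ADS} or~\cite{CD}. Instead, we take a solvable group $Q$ that acts cocompactly on $S$, so that every continuous $Q$-invariant function has a maximum on $S$. Linear algebra shows that, up to conjugation, $Q$ fixes a point, preserves a family of horospheres, or has a model orbit $\Sigma$. The maximum principle rules out the first two possibilities, and in the third it shows that the distance to $\Sigma$ vanishes on $S$. The one obstacle is that this distance need not be convex for type~(b). We overcome it by dividing $\C H^n$ by $\exp\g{g}_{2\alpha}$: the quotient is a real hyperbolic space, in which $\Sigma$ becomes totally geodesic.

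Several of these ideas have precedents. Comparing a minimal orbit with a \emph{totally geodesic} orbit by convexity is the method of \cite[Lemma~3.1]{DO} and \cite[Proposition~5.5]{ADS}. The passage to a solvable subgroup is standard; see for instance \cite[Proposition~2.2]{BDT}. Our normalization of $Q$ is a variant of a well-known one for subgroups of the Iwasawa group, see \cite[Lemma~2.3]{OW}. We include proofs of the versions that we need.

As in~\cite{CD}, Theorem~\ref{th:main} leads to the following sharper form of Theorem~\ref{th:short}. A Lohnherr hypersurface~\cite{LR} is a submanifold congruent to a model orbit of type (b) and codimension one.

\begin{theorem}\label{th:isop}
For $n\geq2$, the minimal homogeneous submanifolds $S\subsetneq\C H^n$ are exactly those homogeneous submanifolds that belong to one of the following classes:
\begin{enumerate}[\rm(1)]
\item totally geodesic real hyperbolic spaces $\R H^k$ with $1\leq k\leq n-1$;
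\item Lohnherr hypersurfaces;
\item focal submanifolds of isoparametric families of hypersurfaces.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} describes the model orbits, the functions to which the maximum principle will be applied, and the solvable group $Q$. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminary results}\label{sec:prelim}

We set up coordinates and check that the model orbits are minimal in \S~\ref{subsec:CHn}. The main inequality is proved in \S~\ref{subsec:hess}, and the group $Q$ is constructed in \S~\ref{subsec:reduction}.

\subsection{The complex hyperbolic space}\label{subsec:CHn}

We use the standard description of $\C H^n$ as a solvable group; see for example~\cite{DDS:survey}. The points of $\C H^n$ are the negative lines in $\C^{1,n}$. We normalize the holomorphic sectional curvature to be $-1$, so $\C H^n$ is a Hadamard manifold of negative curvature. Let $\g{k}_0$ be the centralizer of $\g{a}$ in $\g{k}$, and put $\g{g}_0=\g{k}_0\oplus\g{a}$. Then $[\g{k}_0,\g{g}_\alpha]\subset\g{g}_\alpha$ and $[\g{k}_0,\g{g}_{2\alpha}]=0$. The stabilizer of any null line in $\C^{1,n}$ has Lie algebra conjugate to $\g{g}_0\oplus\g{n}$.

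Write $K_0$, $A$, $N$ for the connected subgroups of $G$ with Lie algebras $\g{k}_0$, $\g{a}$, $\g{n}$. The map $g\mapsto g\cdot o$ identifies $AN$ with $\C H^n$, and the metric becomes a left-invariant metric for which $\g{a}$, $\g{g}_\alpha$ and $\g{g}_{2\alpha}$ are mutually orthogonal. There are unit vectors $B$ spanning $\g{a}$ and $Z$ spanning $\g{g}_{2\alpha}$ such that, for $U,V\in\g{g}_\alpha$,
\begin{equation}\label{eq:brackets}
[B,U]=\tfrac12U,\qquad [B,Z]=Z,\qquad [U,V]=\langle JU,V\rangle Z,\qquad [U,Z]=0.
\end{equation}

For left-invariant fields on $AN$, the Koszul formula reads $\langle\nabla_XX,Y\rangle=\langle[Y,X],X\rangle$. Hence
\begin{equation}\label{eq:nabla}
\nabla_{aB+V}(aB+V)=\tfrac12|V|^2B-\tfrac a2V,\qquad \nabla_ZZ=B\qquad(a\in\R,\ V\in\g{g}_\alpha).
\end{equation}
So the second fundamental form of a model orbit satisfies $\mathrm{II}(X,X)=0$ for all $X\in\g{a}\oplus\g{m}$, and also $\mathrm{II}(Z,Z)=0$ in type~(b). Therefore \emph{the model orbits of type {\rm(a)} are totally geodesic, and those of type {\rm(b)} are minimal.}

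We give the point $\exp(U+xZ)\exp(tB)\cdot o$ the horospherical coordinates $(t,U,x)\in\R\times\g{g}_\alpha\times\R$. By~\eqref{eq:brackets}, the metric is
\[
dt^2+e^{-t}|dU|^2+e^{-2t}\bigl(dx-\tfrac12\langle JU,dU\rangle\bigr)^2,
\]
and the left-invariant fields $B$ and $Z$ are $B=\partial_t=\grad t$ and $Z=e^t\partial_x$. The group $K_0N$ preserves the function $t$, and $\exp(\R Z)$ acts by translations in $x$. The expression for the metric shows that
\[
\pi\colon\C H^n\to\bigl(\R\times\g{g}_\alpha,\ dt^2+e^{-t}|dU|^2\bigr),\qquad \pi(t,U,x)=(t,U),
\]
is a Riemannian submersion with vertical space $\R Z$. With $y=2e^{t/2}$, the metric of the base is $4(dy^2+|dU|^2)/y^2$. Thus the base is the upper half-space model of $\R H^{2n-1}$, with curvature $-1/4$. The model orbit of type~(b) is the set $\{U\in\g{m}\}$, that is, the preimage under $\pi$ of the totally geodesic subspace $\R\times\g{m}$.

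\subsection{The Hessian of the distance to a model orbit}\label{subsec:hess}

For a smooth function $f$ and a subspace $E\subset T_p\C H^n$, let $\tr_E\Hess f$ be the trace of the restriction of $\Hess f$ to $E$. If $S$ is a minimal submanifold, then $\tr_{T_pS}\Hess f$ is the Laplacian of $f|_S$ at $p$. This gives the only form of the maximum principle that we need:
\begin{equation}\label{eq:max}
\tr_{T_pS}\Hess f\leq0\quad\text{if $S$ is minimal and $f|_S$ has a maximum at $p$.}
\end{equation}

Our first test function is $e^{-t}$. For a left-invariant field $X=aB+V+cZ$, the function $Xt=a$ is constant, so $\Hess t(X,X)=-\langle\nabla_XX,B\rangle=-\frac12|V|^2-c^2$. It follows that
\begin{equation}\label{eq:horo}
\Hess(e^{-t})(X,X)=e^{-t}\bigl(a^2+\tfrac12|V|^2+c^2\bigr)>0\qquad\text{for }X\neq0.
\end{equation}

The other test functions are squared distances, for which we recall a classical fact~\cite[\S~4]{BO}.
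\begin{itemize}
\item[$(*)$] \emph{Let $r$ be the distance to a complete connected totally geodesic submanifold $P$, possibly a point, of a Hadamard manifold of negative curvature. Then $r^2$ is smooth, and its Hessian is positive definite outside $P$.}
\end{itemize}
Indeed, the normal exponential map of $P$ is a diffeomorphism. For $0\neq v\perp\grad r$, the second variation formula gives $\Hess r(v,v)=\int(|Y'|^2-\langle R(Y,\gamma')\gamma',Y\rangle)>0$, where $\gamma$ is the unit speed perpendicular from $P$ and $Y$ is the $P$-Jacobi field along $\gamma$ ending at $v$. Now use $\Hess r^2=2\,dr\otimes dr+2r\Hess r$.

The next lemma is a substitute for $(*)$ that covers all the model orbits.

\begin{lemma}\label{lem:barrier}
Let $\Sigma$ be a point or a model orbit, and let $r$ be the distance to $\Sigma$. Let $p\notin\Sigma$, and let $E\neq0$ be a subspace of $T_p\C H^n$. If $\Sigma$ has type {\rm(b)}, assume that $Z_p\in E$. Then $r^2$ is smooth and $\tr_E\Hess r^2>0$.
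\end{lemma}

\begin{proof}
For points and for type (a), this follows from $(*)$. In type (b) we have $\Sigma=\pi^{-1}(\R\times\g{m})$. Since $\pi$ does not increase lengths and curves lift horizontally, $r=\bar r\circ\pi$, where $\bar r$ is the distance to $\R\times\g{m}$ in $\R H^{2n-1}$. In particular $r^2$ is smooth. A geodesic with horizontal initial velocity projects to a geodesic, so $(*)$ applied in the base gives
\[
\Hess r^2(v,v)=\Hess\bar r^2(\pi_*v,\pi_*v)\geq0\qquad\text{for }v\perp Z_p.
\]
In the upper half-space, the distance to a vertical subspace is given by $\sinh(\bar r/2)=|U^\perp|/y=\frac12e^{-t/2}|U^\perp|$, where $U^\perp$ is the component of $U$ orthogonal to $\g{m}$. Hence $\partial_tr=-\tanh(r/2)$. As $Z(r^2)=0$ and $\nabla_ZZ=\partial_t$, at $p$ we get
\[
\Hess r^2(Z,Z)=-\partial_t(r^2)=2r\tanh(r/2)>0.
\]
The lemma follows by summing over an orthonormal basis of $E$ that contains $Z_p$.
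\end{proof}

\subsection{Reduction to solvable subgroups}\label{subsec:reduction}

The maxima required in~\eqref{eq:max} are supplied by the following lemma.

\begin{lemma}\label{lem:solvable}
Let $S$ be an orbit of a connected Lie subgroup $H$ of $G$. There is a connected solvable Lie subgroup $Q\subset H$ such that, for every continuous $Q$-invariant function $f$ on $\C H^n$, the restriction $f|_S$ has a maximum.
\end{lemma}

\begin{proof}
Take a Levi decomposition $H=RL$, with $R$ the radical and $L$ connected and semisimple, and an Iwasawa decomposition $L=N_LA_LK_L$. A connected semisimple matrix group has finite center, so $K_L$ is compact \cite[Proposition~7.9 and Theorem~6.31]{Knapp}. The group $Q=RN_LA_L$ is connected and solvable, and $H=QK_L$. Thus $S=Q\cdot(K_L\cdot p)$ for any $p\in S$, and $f$ takes the same values on $S$ as on the compact set $K_L\cdot p$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

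It remains to find one good orbit of $Q$. This orbit is not required to meet $S$, so we are free to conjugate the Lie algebra of $Q$ into a graded form.

\begin{lemma}\label{lem:orbit}
Let $Q$ be a connected solvable Lie subgroup of $G$, with Lie algebra $\g{q}$. After conjugation in $G$, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $Q$ preserves the function $t$;
\item $Q\cdot o$ is a point or a model orbit, and $Z\in\g{q}$ if this orbit has type {\rm(b)}.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lie's theorem, $Q$ preserves a complex line in $\C^{1,n}$. If the line is positive, we pass to its orthogonal complement $\C^{1,n-1}$ and repeat, until we reach an invariant line that is negative or null. A negative line is a fixed point, which we can move to $o$. So we may assume that $\g{q}\subset\g{k}_0\oplus\g{a}\oplus\g{n}$. If $\g{q}\subset\g{k}_0\oplus\g{n}$, then (i) holds. Otherwise $\g{q}$ contains an element
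\[
X=D+U+xZ,\qquad\text{where } D=B+T,\quad T\in\g{k}_0,\quad U\in\g{g}_\alpha,\quad x\in\R.
\]
The map $\ad D$ preserves $\g{g}_0$, $\g{g}_\alpha$ and $\g{g}_{2\alpha}$. Its eigenvalues on these spaces have real parts $0$, $\frac12$ and $1$, respectively, because $\ad B$ acts on them by these scalars and $\ad T$ has purely imaginary spectrum.

In particular, there is $V\in\g{g}_\alpha$ with $[D,V]=U$. Then $\Ad(\exp V)X=D+cZ$ for some $c\in\R$, and $\Ad(\exp cZ)(D+cZ)=D$. So after conjugation by an element of $N$, we have $D\in\g{q}\subset\g{g}_0\oplus\g{n}$. Now $\g{q}$ is $\ad D$-invariant, and since the three spectra are disjoint,
\[
\g{q}=\g{q}_0\oplus\g{m}\oplus\g{z},\qquad\text{with }\g{q}_0\subset\g{g}_0,\quad\g{m}\subset\g{g}_\alpha,\quad\g{z}\subset\g{g}_{2\alpha}.
\]
As $\g{m}\oplus\g{z}=\g{q}\cap\g{n}$ is an ideal of $\g{q}$, we have $Q=\exp(\g{m}\oplus\g{z})\,Q_0$, where $Q_0$ is the connected subgroup with Lie algebra $\g{q}_0$. The inclusions $\exp(\R D)\subset Q_0\subset AK_0$ and the equality $\exp(sD)\cdot o=\exp(sB)\cdot o$ give $Q_0\cdot o=A\cdot o$. Therefore
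\[
Q\cdot o=\exp(\g{m}\oplus\g{z})A\cdot o.
\]
If $\g{z}=\g{g}_{2\alpha}$, this is a model orbit of type (b), and $Z\in\g{q}$. If $\g{z}=0$, then $[\g{m},\g{m}]\subset\g{q}\cap\g{g}_{2\alpha}=0$. In that case $\g{m}$ is totally real by~\eqref{eq:brackets}, and $Q\cdot o$ is a model orbit of type (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The model orbits are minimal by~\eqref{eq:nabla}. Conversely, let $S$ be a minimal homogeneous submanifold of positive dimension. Since $G$ covers the identity component of the isometry group, $S$ is an orbit of a connected Lie subgroup $H\subset G$. Choose $Q\subset H$ as in Lemma~\ref{lem:solvable}. After conjugating $H$ and $Q$, and moving $S$ accordingly, we are in one of the two cases of Lemma~\ref{lem:orbit}.

In case (i), the function $e^{-t}$ is $Q$-invariant, so it has a maximum on $S$. This is impossible by~\eqref{eq:max} and~\eqref{eq:horo}.

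In case (ii), let $r$ be the distance to $\Sigma=Q\cdot o$. The function $r^2$ is $Q$-invariant, so its restriction to $S$ has a maximum at some point $p$. If $\Sigma$ has type (b), then $\exp(\R Z)\subset H$, and hence $Z_p\in T_pS$. If $p$ were not in $\Sigma$, Lemma~\ref{lem:barrier} with $E=T_pS$ would contradict~\eqref{eq:max}. So the maximum is zero, which means that $S\subset\Sigma$. Since $Q$ preserves $S$ and is transitive on $\Sigma$, we conclude that $S=\Sigma$. As $\dim S>0$, it is a model orbit.
\end{proof}

\begin{remark}
The proof gives more than was stated. Let $S$ be an embedded minimal submanifold of positive dimension such that $S=H\cdot F$, with $H\subset G$ a connected Lie subgroup and $F$ compact. Lemma~\ref{lem:solvable} holds for $S$, with $K_L\cdot F$ in place of $K_L\cdot p$, and the rest of the argument is unchanged. So $S$ is congruent to a model orbit, and in particular it is homogeneous.
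\end{remark}

The other two theorems follow from Theorem~\ref{th:main} as they do in~\cite{CD}, by means of the known facts collected next.

\begin{remark}\label{rem:isop}
Let $n\geq2$. The tubes around a point, and the tubes around a totally geodesic $\R H^n$, form isoparametric families: up to congruence, they are the principal orbits of $K$ and of $\mathrm{SO}^0(1,n)$. The tubes around a model orbit of type (b) and codimension at least two also form an isoparametric family~\cite{DD}. Finally, every focal submanifold of an isoparametric family in a complete Riemannian manifold is minimal~\cite[Theorem~1.1]{GT}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:isop}]
Let $S\subsetneq\C H^n$ be minimal and homogeneous. By Theorem~\ref{th:main}, we may assume that $S$ is a point or a model orbit, and we apply Remark~\ref{rem:isop}. A point belongs to class~(3). A model orbit of type (a) is totally geodesic and totally real, so it is an $\R H^k$ with $k=1+\dim\g{m}\leq n$. It belongs to (1) if $k<n$ and to (3) if $k=n$. A model orbit of type (b) belongs to (2) if its codimension is one, and to (3) otherwise. Conversely, the submanifolds in (1) are clearly minimal, those in (2) are minimal by~\eqref{eq:nabla}, and those in (3) are minimal by Remark~\ref{rem:isop}.
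\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
Only one implication needs proof. Let $S$ be minimal and homogeneous, but not totally geodesic. Then $n\geq2$, because the model orbits in $\C H^1$ are a geodesic and the whole space. By Theorem~\ref{th:isop}, $S$ is a focal leaf of an isoparametric family or a Lohnherr hypersurface. In the second case, $S$ is congruent to an orbit of a closed connected subgroup of codimension one in $AN$. The orbits of that subgroup are parallel homogeneous hypersurfaces, so they form an isoparametric family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} D.~V.~Alekseevsky, A.~J.~Di~Scala, Minimal homogeneous submanifolds of symmetric spaces, in \emph{Lie groups and symmetric spaces}, Amer. Math. Soc. Transl. Ser.~2, vol.~210, 2003, 11--25.

\bibitem{BDT} J.~Berndt, J.~C.~D\'iaz-Ramos, H.~Tamaru, Hyperpolar homogeneous foliations on symmetric spaces of noncompact type, \emph{J. Differential Geom.} \textbf{86} (2010), 191--235.

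\bibitem{BO} R.~L.~Bishop, B.~O'Neill, Manifolds of negative curvature, \emph{Trans. Amer. Math. Soc.} \textbf{145} (1969), 1--49.

\bibitem{CD} \'A.~Cidre-D\'iaz, M.~Dom\'inguez-V\'azquez, Minimal homogeneous submanifolds of complex hyperbolic spaces, arXiv:2605.10274 (2026).

\bibitem{DD} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, Inhomogeneous isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Math. Z.} \textbf{271} (2012), 1037--1042.

\bibitem{DDS:adv} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, Isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Adv. Math.} \textbf{314} (2017), 756--805.

\bibitem{DDS:survey} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, Submanifold geometry in symmetric spaces of noncompact type, \emph{S\~ao Paulo J. Math. Sci.} \textbf{15} (2021), 75--110.

\bibitem{DiScala} A.~J.~Di~Scala, Minimal homogeneous submanifolds in Euclidean spaces, \emph{Ann. Global Anal. Geom.} \textbf{21} (2002), 15--18.

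\bibitem{DO} A.~J.~Di~Scala, C.~Olmos, The geometry of homogeneous submanifolds of hyperbolic space, \emph{Math. Z.} \textbf{237} (2001), 199--209.

\bibitem{GT} J.~Ge, Z.~Tang, Geometry of isoparametric hypersurfaces in Riemannian manifolds, \emph{Asian J. Math.} \textbf{18} (2014), 117--125.

\bibitem{Hsiang} W.-Y.~Hsiang, On the compact homogeneous minimal submanifolds, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{56} (1966), 5--6.

\bibitem{HL} W.-Y.~Hsiang, H.~B.~Lawson, Minimal submanifolds of low cohomogeneity, \emph{J. Differential Geom.} \textbf{5} (1971), 1--38.

\bibitem{Knapp} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Progr. Math., vol.~140, Birkh\"auser, 2002.

\bibitem{LR} M.~Lohnherr, H.~Reckziegel, On ruled real hypersurfaces in complex space forms, \emph{Geom. Dedicata} \textbf{74} (1999), 267--286.

\bibitem{OW} H.~Oh, D.~Witte, Cartan-decomposition subgroups of $\mathrm{SO}(2,n)$, arXiv:math/9902049; \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 1--38.

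\bibitem{Takahashi} T.~Takahashi, Minimal immersions of Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{18} (1966), 380--385.

\end{thebibliography}

\end{document}
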